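\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Bs{\mathcal B^*}
\newcommand\Bo{\mathcal B^*_0}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\bv{\mathbf v}
\newcommand\pa{\partial}
\newcommand\hx{\hat x}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\loc{\mathrm{loc}}
\newcommand\rad{\mathrm{rad}}
\DeclareMathOperator\flux{flux}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\diag{diag}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

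\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Open Wave-Guide Networks with Discontinuous Coefficients:\\
Radiation Conditions and Uniqueness for Maxwell's Equations and Acoustics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scattering by a network of open wave-guides for a class of systems that
contains Maxwell's equations and the equations of acoustics. The coefficients
are bounded and measurable, and may be anisotropic. Our radiation condition asks
for guided modes of positive flux and a remainder that satisfies the
Silver--M\"uller condition in the mean. In dimension three or more we prove that
an outgoing solution of the homogeneous equation vanishes outside the network,
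for every frequency, contrast and arrangement of the channels. When unique
continuation holds, as it does for piecewise Lipschitz media, this gives
uniqueness and the absence of trapped modes, and we prove the limiting
absorption principle off a countable set of frequencies. For the real scalar
equation the same results hold in the plane, and no frequency is excluded if the
medium is planar or isotropic. Two examples show that the remaining restrictions
on the frequency and the dimension cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}
A junction of optical fibers consists of a few dielectric cores that meet in a
bounded region and then run off to infinity along straight lines. Nothing
confines the field to the cores, so a wave arriving along one of them is
scattered partly into guided modes and partly into radiation. At frequency $k>0$
the field solves
\begin{equation}\label{maxwell}
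\curl E=ik\mu H,\qquad \curl H=-ik\varepsilon E,
\end{equation}
or, in a scalar model,
\begin{equation}\label{scalar}
\nabla\cdot a\nabla p+k^2np=0.
\end{equation}
The coefficients differ from their free space values on an unbounded set, and in
a step-index device they jump. To pose the scattering problem one needs a
meaning of `outgoing' for which the solution exists and is unique.

Epstein and Mazzeo~\cite{EM} supplied one for~\eqref{scalar} with $a=I$ and
smooth $n$, by adapting the microlocal conditions of Isozaki~\cite{Is} and
Vasy~\cite{Va} for 3-body Schr\"odinger operators. They expected the results to
extend to piecewise constant $n$ and to Maxwell's equations. (Singular
potentials in the usual $N$-body problem are treated in~\cite{AIIS}, where the
principal part is the Laplacian.) The strongest result known to us is that of
Epstein, Mazzeo, Quinn and Vasy~\cite{EMQV}, who treat~\eqref{maxwell}
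and~\eqref{scalar} with smooth scalar coefficients. For~\eqref{maxwell} they
assume that the group and phase velocities of the guided modes have the same
sign, which they verify when the index contrast is below $\sqrt2$ or the
frequency is high. Their argument also leaves room for a discrete set of
frequencies with $L^2$ eigenmodes. Whether backward modes or such eigenmodes
really occur is left open there. In the plane, trapped modes are excluded
in~\cite{ABFH} for $a=I$ and bounded $n$, if the angles between the branches are
at least $\pi/2$. That paper lets the exterior wave number vary from sector to
sector, which we do not.

Here we remove the smoothness, the isotropy and the hypothesis on group
velocities, and we settle both questions from~\cite{EMQV}. Theorem~\ref{thmR} is
a Rellich theorem for networks with measurable coefficients. It shows that the
eigenmodes do not exist, and it gives uniqueness at every frequency,
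Theorem~\ref{thmU}. Theorem~\ref{thmL} is the limiting absorption principle. It
excludes a countable set of frequencies, and some exclusion is necessary: a
step-index fiber can carry backward modes, and then the principle fails at a
frequency where the group velocity vanishes.

The proof of the Rellich theorem uses no Mourre estimate. It begins with
analyticity in the axial frequency, an idea of Weder~\cite{We} that was
developed for junctions in~\cite{BGH,BFHT,ABFH}. The main new step is to show
that, in dimension three or more, the far fields of sources lying along
different lines can cancel only if each is the far field of a compactly
supported source. In the plane we use functional equations of the kind
introduced by Malyuzhinets~\cite{Ma} for wedges. The existence proof adapts the
radial point estimates of Melrose~\cite{Me} and Vasy~\cite{Va}, arranged so that
the coefficients are never differentiated, and ends with Eidus's compactness
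argument.

Section~\ref{secModes} describes the networks and their modes, and
Section~\ref{secRad} gives the radiation condition and the theorems. These are
proved in Sections~\ref{secRellich} and~\ref{secLAP}. The two examples are in
the appendices.

\smallskip
\centerline{\bf Notational Conventions}
\begin{enumerate}
\item $D=-i\nabla$, $r=|x|$, $\hx=x/r$ and $\la x\ra=(1+r^2)^{1/2}$. Inner
products are linear in the first slot. The space $L^2_l$ has norm
$\|u\|_l=\|\la x\ra^lu\|_{L^2}$, and $\|u\|=\|u\|_0$.
\item The Agmon--H\"ormander space $\Bs$ has norm
$\|u\|_*^2=\sup_{R\ge1}R^{-1}\int_{r<R}|u|^2$. On the subspace $\Bo$ these means
tend to zero as $R\to\infty$.
\item When a unit vector $v$ is understood, $x=sv+y$ and $\xi=\zeta v+\eta$ with
$y,\eta\perp v$. A tilde denotes the Fourier transform in $s$, and a hat the
transform in $x$. On $\C^d$ the dot product is bilinear and $|\xi|$ is the
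Hermitian norm.
\end{enumerate}

\section{Open Wave-Guide Networks and Wave-Guide Modes}\label{secModes}
Let $d\ge2$, and let $A(\xi)=\sum_1^d\xi_jA_j$, where the $A_j$ are Hermitian
matrices and
\[
A(\xi)^3=|\xi|^2A(\xi),\qquad \xi\in\R^d.
\]
Let $M(x)$ be a bounded, measurable Hermitian matrix with $M\ge c>0$. Our
operator is
\[
P=A(D)-kM=P_0-V,\qquad P_0=A(D)-k,\qquad V=k(M-I).
\]
Solutions are always understood to be in $L^2_\loc$.

\begin{example}\label{exM}
With $u=(E,H)$, $A(\xi)u=(-\xi\times H,\xi\times E)$ and
$M=\diag(\varepsilon,\mu)$, the equation $Pu=0$ is~\eqref{maxwell}. The relation
$A(\hx)u=u$ is the Silver--M\"uller condition.
\end{example}

\begin{example}\label{exS}
Let $a$ be a real symmetric matrix. With $u=(p,\bv)$,
$A(\xi)u=(\xi\cdot\bv,\,p\,\xi)$ and $M=\diag(n,a^{-1})$, the equation $Pu=0$
says that $k\bv=aDp$ and that $p$ solves~\eqref{scalar}.
\end{example}

Fix finitely many distinct unit vectors $v_\alpha$ and let
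$T_\alpha=\{s\ge0,\ |y|\le\rho\}$ be the tube about $v_\alpha$. Take $r_0>\rho$
so large that the tubes are disjoint in $\{r\ge r_0\}$, and put
\[
\Omega=\{r\le r_0\}\cup\bigcup_\alpha T_\alpha .
\]
We assume that $M=I$ outside $\Omega$ and that $M=M_\alpha(y)$ in
$T_\alpha\cap\{r>r_0\}$. A bundle of parallel cores counts as one channel. Set
$M_\alpha=I$ outside $B=\{|y|\le\rho\}$, and let $P_\alpha$, $V_\alpha$ be
defined by $M_\alpha$. We fix smooth cut-offs $\psi_\alpha$, homogeneous of
degree zero for large $r$ and equal to $1$ near the direction $v_\alpha$. Their
supports lie in disjoint narrow cones and in $\{r>r_0\}$, and miss the other
tubes.

The polynomial $Q(\xi)=k^{-1}(A(\xi)^2+kA(\xi)+k^2-\xi\cdot\xi)$ satisfies
\begin{equation}\label{Q}
Q(\xi)(A(\xi)-k)=\xi\cdot\xi-k^2 .
\end{equation}
Hence solutions of $Pu=0$ satisfy the Helmholtz equation outside $\Omega$, and
are real analytic there.

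For real $\zeta$, the operator $P_\alpha(\zeta)=A(\zeta v_\alpha+D_y)-kM_\alpha$
is self-adjoint on $L^2(v_\alpha^\perp)$. We call the elements of its null space
$\cM_\alpha(\zeta)$ \emph{modes}, and define
\[
\flux(\phi)=\la A(v_\alpha)\phi,\phi\ra_{L^2(v_\alpha^\perp)} .
\]
Part (a) of the next lemma is a form of Weber's compactness theorem~\cite{Wb}.

\begin{lemma}\label{lemBasic}
\textup{(a)} If $w_j\to0$ weakly in $L^2_\loc$ and $Pw_j\to0$ in $L^2_\loc$,
then $w_j\to0$ in $L^2_\loc$. The same holds for $P_\alpha(\zeta)$.

\textup{(b)} There is a $C$, depending only on $M$, so that $P_\alpha(\zeta)$
has a uniformly bounded inverse for $|\zeta|\ge Ck$.

\textup{(c)} If $|\zeta|\ge k$, then $\cM_\alpha(\zeta)$ is finite dimensional,
and its elements satisfy $\|\phi\|_{L^2(|y|>R)}\le CR^{-1/2}\|\phi\|$.
\end{lemma}
\begin{proof}
Let $\Pi(\xi)=A(\xi)^2/|\xi|^2$ be the projection onto the range of $A(\xi)$.
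For (a), put $z_j=\chi w_j$ with $\chi\in C_c^\infty$ real. Then $A(D)z_j$ is
bounded in $L^2$, and $\hat z_j\to0$ pointwise and boundedly. Since
$|\xi||\Pi(\xi)\hat z_j|=|A(\xi)\hat z_j|$, it follows that $\Pi(D)z_j\to0$ in
$L^2$. The matrix $A(D\chi)$ is skew-Hermitian, so
\[
k\la Mz_j,z_j\ra=\Re\la A(D)z_j,\Pi(D)z_j\ra-\Re\la\chi Pw_j,z_j\ra\to0 .
\]
For $P_\alpha(\zeta)$, apply this to $e^{i\zeta s}w_j(y)$. The same use of $\Pi$
gives
\[
k\la M_\alpha w,w\ra\le|\zeta|^{-1}\|P_\alpha(\zeta)w+kM_\alpha w\|^2
+\|P_\alpha(\zeta)w\|\,\|w\|,
\]
which implies (b). In (c), $(\Delta_y+k^2-\zeta^2)\phi=0$ outside $B$. If
$|\zeta|>k$, the decay is exponential. If $|\zeta|=k$, then outside $B$ the mode
is an orthogonal sum of homogeneous harmonic functions of integer degrees $-m$
with $2m>d-1$. This gives the bound. By the bound and (a), the unit ball of
$\cM_\alpha(\zeta)$ is compact.
\end{proof}

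Fix a channel. On $\cD=\{\zeta\in\C:\Re\zeta\ne0\}\setminus[-k,k]$ let
$\nu=\sqrt{\zeta^2-k^2}$, with $\Re\nu>0$, and define
\[
R_0(\zeta)=Q(\zeta v_\alpha+D_y)(\nu^2-\Delta_y)^{-1},\qquad
\cT(\zeta)=I-1_BR_0(\zeta)V_\alpha\ \text{ on }L^2(B).
\]
The kernel of $(\nu^2-\Delta_y)^{-1}$ is a Bessel function, so $\cT$ continues
holomorphically across $(-k,0)$ and $(0,k)$ from either side. The treatment of
the branch points below is a simple case of the Fredholm theory in~\cite{MS}.

\begin{lemma}\label{lemT}
Each real $\zeta_0\ne0$ is the center of a punctured disk in which $\cT(\zeta)$
and the boundary values $\cT(\zeta\pm i0)$ are invertible, with inverses
$O(|\zeta-\zeta_0|^{-N})$ for some $N$. In particular $\cM_\alpha(\zeta)\ne0$
for only finitely many $\zeta$ with $|\zeta|\ge k$.
\end{lemma}
\begin{proof}
The difference $R_0(\zeta)-R_0(\zeta')$ has order $-1$, so
$\cT(\zeta)-\cT(\zeta')$ is compact. For large real $\zeta$, $\cT(\zeta)$ has
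the inverse $I+1_BP_\alpha(\zeta)^{-1}V_\alpha$. The analytic Fredholm theorem
now gives the claim unless $\zeta_0=\pm k$.

Near $\pm k$ we use $\nu$ as the variable. The series for the Bessel functions
give
\[
\cT=\cT_0(\nu,\nu\log\nu)+\lambda K,
\]
where $\cT_0$ is holomorphic near the origin of $\C^2$, $\cT_0(0,0)$ is Fredholm
of index zero, $K$ has finite rank, and $\lambda$ is $\nu^{-1}$, $\log\nu$ or
$0$ according as $d=2$, $d=3$ or $d>3$. Choose $K'$ of finite rank so that
$\cT_1=\cT_0+K'$ is invertible near the origin. Then $\cT$ is invertible exactly
when $\det(I+(\lambda K-K')\cT_1^{-1})\ne0$. A power of $\nu$ times this
determinant is a convergent series in $\nu$ and $\nu\log\nu$. It is not
identically zero, so it is asymptotic to $c\nu^i(\log\nu)^j$ for some $c\ne0$.
Cramer's rule gives the bound.

Finally, a nonzero mode with $|\zeta|>k$ restricts to a nonzero null vector of
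$\cT(\zeta)$. Together with Lemma~\ref{lemBasic}(b), this proves the last
statement.
\end{proof}

\section{The Radiation Condition and the Main Theorems}\label{secRad}
We separate the guided modes from the radiation, as Ciraolo and
Magnanini~\cite{CM} do for a straight guide in the plane. Following Mandelstam's
energy principle, we sort the modes by the sign of their flux.

\begin{definition}[\bf Outgoing solutions]\label{defOut}
A function $u\in L^2_\loc$ is \emph{outgoing} if $u=u_g+u_\rad$, where $u_g$ is
a finite sum of terms
\[
1_{\{s>0\}}e^{i\zeta s}\phi(y),\qquad \phi\in\cM_\alpha(\zeta),\quad
\flux(\phi)>0,
\]
belonging to distinct pairs $(\alpha,\zeta)$, and
\begin{equation}\label{SM}
(A(\hx)-1)u_\rad\in\Bo,\qquad (1+\dist(x,\Omega))^{-1/2}u_\rad\in\Bo .
\end{equation}
\end{definition}

The second condition in~\eqref{SM} says that the radiation does not concentrate
on the channels. The three theorems below assume that
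\begin{itemize}
\item[(H)] either $d\ge3$, or $d=2$ and the system is that of
Example~\ref{exS}.
\end{itemize}

\begin{theorem}\label{thmR}
Let $k>0$. If $u\in\Bo$ and $Pu=0$ in $\{r>r_0\}$, then $u=0$ outside $\Omega$.
\end{theorem}

To conclude that $u$ vanishes inside $\Omega$ one needs unique continuation:
\begin{itemize}
\item[(UC)] for every $k>0$, a solution of $Pu=0$ that vanishes outside $\Omega$
is zero, and so is a solution of $P_\alpha u=0$ that vanishes for $|y|>\rho$.
\end{itemize}
For~\eqref{scalar} this is classical when $a$ is Lipschitz and $n$ is bounded,
and it always holds when $d=2$~\cite{Al}. For~\eqref{maxwell}
and~\eqref{scalar} it holds if the coefficients are real, and Lipschitz up to
the boundary on each of finitely many pieces with piecewise smooth
boundaries~\cite{BCT}. Some such hypothesis is needed, since both equations can
have compactly supported solutions when $d=3$~\cite{Fi,De}.

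\begin{theorem}\label{thmU}
Let $k>0$. An outgoing solution of $Pu=0$ vanishes outside $\Omega$. If
\textup{(UC)} holds, then $Pu=f$ has at most one outgoing solution that admits
any given real flux-positive choice of modes; more precisely, an outgoing
solution of $Pu=0$ is zero. In particular there are then no $L^2$ eigenmodes at
any positive frequency.
\end{theorem}

\begin{proof}[Proof, given Theorem~\ref{thmR}]
The vector field with components $\la A_ju(x),u(x)\ra$ is divergence free. Take
$0\le\theta\in C_c^\infty(1,2)$ with $\int\theta=1$, and put
$\theta_R=R^{-1}\theta(r/R)$. Then $\int\theta_R\la A(\hx)u,u\ra\,dx=0$. We
insert $u=u_g+u_\rad$ and write $X_R^2=\int\theta_R|u_\rad|^2$.

The terms involving only $u_g$ tend to $\sum\flux(\phi)$, because different
channels separate and different values of $\zeta$ give oscillatory integrals.
The term involving only $u_\rad$ is $X_R^2+o(1)X_R$. The cross terms are
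$o(1)(1+X_R)$: within a distance $L$ of $\Omega$ we use the second condition
in~\eqref{SM}, and beyond that distance the mean of $|u_g|^2$ is small if $L$ is
large. Thus
\[
\sum\flux(\phi)+X_R^2=o(1)(1+X_R).
\]
Hence $u_g=0$ and $u\in\Bo$, and Theorem~\ref{thmR} applies.
\end{proof}

\begin{remark}
For $\Delta p+k^2np=0$ one can replace~\eqref{SM} by the Sommerfeld condition
$(\pa_r-ik)p_\rad\in\Bo$, with the second condition imposed on $p_\rad$ alone.
The flux density is $2k^{-1}\Im(\bar p\,\pa_rp)$, so the same computation gives
$p\in\Bo$, and Caccioppoli's inequality gives $\nabla p\in\Bo$. In the plane it
is enough that $p_\rad=O(r^{-1/2})$ and $(\pa_r-ik)p_\rad=O(r^{-3/2})$. These
are the estimates obtained in~\cite{Ep2}. Theorem~\ref{thmU} can therefore
replace Vasy's theorem in the proof of~\cite[Theorem 3]{EM}, so that the
integral equations of~\cite{Ep1} are uniquely solvable for the piecewise
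constant potentials for which they were derived.
\end{remark}

\begin{definition}[\bf Regular frequencies]
A frequency $k$ is \emph{regular} if every nonzero $\phi\in\cM_\alpha(\zeta)$
has $|\zeta|\ge k$ and $\flux(\phi)\ne0$, with $\zeta\flux(\phi)>0$ when
$|\zeta|=k$.
\end{definition}

At a regular frequency the flux is a definite form on each $\cM_\alpha(\zeta)$,
so the outgoing functions form a vector space. Backward modes are allowed, and
so are modes and resonances at cut-off.

\begin{theorem}\label{thmL}
Assume \textup{(UC)}, and let $k$ be regular. For $\sigma>0$ and
$f\in L^2_{1/2+\sigma}$, the equation $Pu=f$ has exactly one outgoing solution
$u$. The functions $u_\epsilon=(A(D)-(k+i\epsilon)M)^{-1}f$ satisfy
\[
\|u_\epsilon\|_*\le C\|f\|_{1/2+\sigma},\qquad 0<\epsilon\le1,
\]
and they converge to $u$ in $L^2_{-1/2-\sigma}$ as $\epsilon\to0^+$.
\end{theorem}

\begin{proposition}
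Assume \textup{(UC)}. All but countably many frequencies are regular. In
Example~\ref{exS} every frequency is regular if $d=2$, or if $a$ is scalar in
the channels.
\end{proposition}
\begin{proof}
By Rellich's classical theorem in the cross-section and (UC), there are no modes
with $|\zeta|<k$.

In Example~\ref{exS} with scalar $a$, we have
$\flux(\phi)=2k^{-1}\zeta\int a|p|^2$. If $d=2$, then in the coordinates $(s,y)$
\[
k\bv_1=\zeta a_*p+k(a_{12}/a_{22})\bv_2,\qquad a_*=\det a/a_{22}.
\]
The transverse flux $\Re(\bar p\,\bv_2)$ is constant, and hence zero. So the
same formula holds with $a_*$ in place of $a$.

In general, $M_\alpha^{-1}A(\zeta v_\alpha+D_y)$ is a self-adjoint analytic
family on $L^2(M_\alpha dy)$. Its spectrum in $(0,|\zeta|)$ is discrete, since
by Lemma~\ref{lemBasic}(a) a singular Weyl sequence for $P_\alpha(\zeta)$ would
be one for the free operator. Near a point $(\zeta_0,k_0)$ of this region the
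eigenvalues therefore lie on finitely many analytic curves $\lambda(\zeta)$,
which meet only at that point~\cite[Ch.~VII]{Ka}. Along each curve
\begin{equation}\label{FH}
\flux(\phi)=\lambda'(\zeta)\la M_\alpha\phi,\phi\ra .
\end{equation}
So in a small neighborhood of $(\zeta_0,k_0)$ a mode of zero flux can occur only
at the frequency $k_0$. Countably many such neighborhoods suffice.

A mode with $\zeta=\pm k$ satisfies $A(D_y)\phi=k(M_\alpha\mp A(v_\alpha))\phi$.
Such modes at different frequencies are orthogonal for the bounded form
$M_\alpha\mp A(v_\alpha)$, and this form is positive on $\phi$ if
$\pm\flux(\phi)\le0$. As $L^2$ is separable, this can happen at only countably
many frequencies.
\end{proof}

\section{The Rellich Theorem}\label{secRellich}
By scaling we take $k=1$ throughout this section. Let $\chi\in C_c^\infty$ be
supported in $\{r<2\}$, equal to $1$ near the origin, and a function of
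$x\cdot v_\alpha$ alone near each line $\R v_\alpha$. Put $\chi_R(x)=\chi(x/R)$.

\subsection{Analyticity Along a Channel}
\begin{lemma}\label{lemAn}
Let $w\in\Bo$ vanish for $s<0$, and suppose that $e=P_\alpha w$ belongs to $\Bs$
and is supported in $\{s\le C_0\la y\ra\}$. Let $z=1_Bw$. Then $\tilde z$ is a
real analytic $L^2(B)$-valued function in a neighborhood of $\{|\zeta|\ge1\}$.
\end{lemma}
\begin{proof}
We have $P_\alpha(\chi_Rw)=\chi_Re+e_R$, where $e_R=A(D\chi_R)w$ has norm
$o(R^{-1/2})$. Since $\chi_Rw$ has compact support, we may apply either of the
fundamental solutions $R_0(\zeta\pm i0)$. For real $\zeta\ne0,\pm1$ this gives
\[
\cT(\zeta\pm i0)\widetilde{\chi_Rz}=h_R(\zeta\pm i0)+1_BR_0(\zeta\pm i0)\tilde e_R,
\qquad h_R(\zeta)=1_BR_0(\zeta)\widetilde{\chi_Re}(\zeta).
\]
The kernel of $R_0(\zeta\pm i0)$ is $O(|y|^{-(d-2)/2})$ at infinity, so
$1_BR_0(\zeta\pm i0)1_{\{|y|<2R\}}$ has norm $O(R^{1/2})$, locally uniformly in
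$\zeta$. By Plancherel's theorem the last term tends to zero locally in
$L^2(d\zeta)$.

The open set $\cO=\{|\Re\zeta|>2C_0|\Im\nu|\}$ contains the real points with
$|\zeta|\ge1$. Because $\Re\nu\Im\nu=\Re\zeta\Im\zeta$, we have
$\Re\nu\ge2C_0|\Im\zeta|$ in $\cO$. For bounded $\zeta$, the kernel of
$R_0(\zeta)$ is $O(|\nu|^{-1}e^{-|y|\Re\nu})$ at infinity. By the support
condition, $\widetilde{\chi_Re}$ grows in $y$ at most like a power times
$e^{C_0|\Im\zeta||y|}$, uniformly in $R$. Hence $h_R$ converges in
$\cO\setminus\R$ to a holomorphic function $h$, with a locally uniform bound
$C|\Im\zeta|^{-N}$. The boundary values then converge as distributions, and
\[
\cT(\zeta\pm i0)\tilde z=h(\zeta\pm i0)\qquad\text{on }(\cO\cap\R)\setminus\{\pm1\}.
\]

Let $\zeta_0\in\cO$ be real. By Lemma~\ref{lemT}, $\cT^{-1}h$ is holomorphic and
$O(|\Im\zeta|^{-N'})$ at the non-real points of a disk about $\zeta_0$. Away
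from $\zeta_0$ both of its boundary values equal $\tilde z$. It is therefore
holomorphic in the punctured disk, and the bound shows that it has at worst a
pole. In the lower half of the disk it equals
$\int_0^\infty e^{-is\zeta}z(s)\,ds$. This integral is $o(|\Im\zeta|^{-1})$,
because $z\in\Bo$, and its boundary value is $\tilde z$. So there is no pole,
and $\tilde z$ is analytic at $\zeta_0$.
\end{proof}

\subsection{Three or More Dimensions}
Let $u$ be as in Theorem~\ref{thmR}, cut off in a ball so that
$P_0u\in L^2_\loc$. Lemma~\ref{lemAn} applies to each $\psi_\alpha u$, and
$P_0u-\sum V_\alpha\psi_\alpha u$ has compact support. By the mean value formula
for the Helmholtz equation, there is a radial $\varrho\in C_c^\infty$ so that
$U=\varrho*u$ equals $u$ far from $\Omega$. By~\eqref{Q},
$-(\Delta+1)U=Q(D)\varrho*P_0u$. If we group opposite channels together and
enlarge $\rho$, each component of $U$ satisfies the hypotheses of the next
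proposition. The complement of $\Omega$ is connected and $u$ is analytic there,
so the proposition implies Theorem~\ref{thmR} for $d\ge3$.

\begin{proposition}\label{propLines}
Let $d\ge3$, and let $v_\ell$ be finitely many unit vectors that span distinct
lines. Suppose that $U,\nabla U\in\Bo$ and $-(\Delta+1)U=\sum F_\ell$. Here
$F_\ell\in\Bs$ is supported within a distance $\rho$ of $\R v_\ell$, and its
Fourier transform $\tilde F_\ell$ along this line is a real analytic
$L^2$-valued function near $\{|\zeta|\ge1\}$. Then $U$ vanishes at all points
sufficiently far from the lines.
\end{proposition}

We use two facts about harmonic polynomials. First, given $K\ge1$ and a cap
$\Theta\subset S^{d-2}$, there is a $C$ so that
\begin{equation}\label{remez}
\max_{\eta\in\C^{d-1},\,|\eta|\le K}|p(\eta)|\le C^m\max_\Theta|p|
\end{equation}
for every harmonic polynomial $p$ on $\R^{d-1}$ of degree at most $m$, $m\ge1$.
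To see this, apply the Remez inequality on the great circles through the center
of $\Theta$, then the maximum principle, and then Bernstein's bound for the
growth of a polynomial off the real ball.

Second, let $S=S^{d-1}$ and $\cN=\{a+ib: a,b\in S,\ a\perp b\}$. A homogeneous
harmonic polynomial $Y$ of degree $n$ on $\R^d$ satisfies
\begin{equation}\label{null}
\max_S|Y|\le\max_\cN|Y|\le C^n\max_S|Y| .
\end{equation}
The upper bound is again Bernstein's. For the lower bound, fix $v\in S$. The
average of $Y(v+ib)$ over unit vectors $b\perp v$ depends only on the zonal part
$Y(v)Z$ of $Y$, where $Z(\zeta v+\eta)$ is the average of
$(\zeta+i\eta\cdot\theta)^n$ over $\theta\in S^{d-2}$. By Jensen's inequality
$Z(v+ib)\ge1$.

\begin{proof}[Proof of the proposition]
As $F_\ell\in\Bs$, we can write $\tilde F_\ell=(1-\pa_\zeta^2)\tilde F^1_\ell$
with $\tilde F^1_\ell$ a bounded $L^2$-valued function. The transform
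\begin{equation}\label{Fhat}
\hat F_\ell(\zeta,\eta)=\int\tilde F_\ell(\zeta,y)e^{-iy\cdot\eta}\,dy
\end{equation}
is smooth near $\pm v_\ell$, and elsewhere on $S$ the function $\zeta$ is a
submersion. So $\hat F_\ell$ restricts to a distribution $G_\ell$ on $S$, which
is the limit of the restrictions of $\widehat{\chi_RF_\ell}$. The hypothesis on
$U$ gives
\begin{equation}\label{bdry}
\int W\,[\Delta,\chi_R]U\,dx\to0\qquad\text{whenever }W=O(r^{-(d-1)/2})
\text{ at infinity}.
\end{equation}
Taking $W=\int_Se^{-ix\cdot\xi}\varphi(\xi)\,d\xi$ with $\varphi$ smooth, we
find that $\sum G_\ell=0$.

Each $v_{\ell'}$ with $\ell'\ne\ell$ lies in the span of $v_\ell$ and $\theta$
for only two unit vectors $\theta\perp v_\ell$. Since $d\ge3$, there are closed
caps $\Theta_\ell$ in the unit spheres of the $v_\ell^\perp$, and a
$\lambda_0<1$, with
\begin{equation}\label{caps}
|(v_\ell+i\theta)\cdot v_{\ell'}|\le\lambda_0\qquad
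\text{for }\theta\in\Theta_\ell,\ \ell'\ne\ell .
\end{equation}

\smallskip\noindent\emph{Step 1: each $G_\ell$ is entire, of finite order.}
Let $Y_{\ell,n}$ be the component of $G_\ell$ of degree $n$, regarded as a
homogeneous harmonic polynomial. Then $\sum_\ell Y_{\ell,n}=0$. Let
$m=\lfloor\delta n\rfloor$, with $\delta$ small and $n$ large. In~\eqref{Fhat}
we split $e^{-iy\cdot\eta}$ into its Taylor polynomial of degree $m$ and a
remainder. This gives $Y_{\ell,n}=Y'_\ell+Y''_\ell$. The remainder has $C^2$
norm at most $(C/m)^m$ for $|\eta|\le1$, and therefore
$\max_\cN|Y''_\ell|\le C^nm^{-m}$.

Projection onto the harmonics of degree $n$ commutes with rotations about
$v_\ell$. Hence $Y'_\ell$ is a sum of terms $h(\eta)q(\zeta,\eta\cdot\eta)$ with
$h$ harmonic of degree at most $m$. On $\cN$ we have $\eta\cdot\eta=-\zeta^2$
and $|\zeta|\le1$. So there
\[
Y'_\ell=\sum_{j\le m}\zeta^{n-j}h_j(\eta),
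\]
with $h_j$ harmonic and homogeneous of degree $j$. Put
$a_\ell=\max_{\Theta_\ell}|Y'_\ell(v_\ell+i\theta)|$. Applying~\eqref{remez} to
$\sum h_j(i\eta)$, and Cauchy's inequality to its homogeneous parts, we get
\[
|Y'_\ell(z)|\le C^ma_\ell\,|z\cdot v_\ell|^{n-m},\qquad z\in\cN .
\]
Now evaluate $\sum_{\ell'}Y_{\ell',n}=0$ at the points $v_\ell+i\theta$ and
use~\eqref{caps}:
\[
a_\ell\le C^m\lambda_0^{n-m}\sum_{\ell'\ne\ell}a_{\ell'}+C^nm^{-m}.
\]
If $\delta$ is small enough, the first term on the right can be absorbed.
By~\eqref{null} we obtain $\max_S|Y_{\ell,n}|\le C^nn^{-\delta n}$. Thus
$\sum_nY_{\ell,n}$ is an entire function of finite order on $\C^d$. We call it
$G_\ell$ as well, and $\sum G_\ell=0$ on $\C^d$.

\smallskip\noindent\emph{Step 2: the coefficients of $G_\ell$.}
Let $h$ run through a real orthonormal basis of spherical harmonics on
$S^{d-2}\subset v_\ell^\perp$, extended as homogeneous harmonic polynomials, and
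write $j=\deg h$. With $\kappa^2=1-\zeta^2$, put
\[
c_h(\zeta)=\kappa^{-j}\!\int G_\ell(\zeta,\kappa\theta)h(\theta)\,d\theta,\qquad
E_h(\zeta,y)=\kappa^{-j}\!\int e^{-i\kappa\theta\cdot y}h(\theta)\,d\theta .
\]
Only the powers $\kappa^j,\kappa^{j+2},\dots$ occur in the Taylor series of the
two integrals. So $c_h$ and $E_h$ are entire in $\zeta$, and
$|E_h|\le Ce^{\rho|\zeta|}\rho^j/j!$ for $|y|\le\rho$. The identity
\begin{equation}\label{ch}
c_h(\zeta)=\int\tilde F_\ell(\zeta,y)E_h(\zeta,y)\,dy
\end{equation}
holds on $(-1,1)$ in the sense of distributions. Both sides are analytic near
$\{|\zeta|\ge1\}$, so it holds on all of $\R$. If $\varphi_\delta$ is a
mollifier at a scale $\delta\le1$, it follows that
\begin{equation}\label{weak}
|c_h*\varphi_\delta(\zeta)|\le C\delta^{-2}e^{\rho|\zeta|}\rho^j/j!,\qquad
\zeta\in\R .
\end{equation}

\smallskip\noindent\emph{Step 3: exponential type.}
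Fix $\lambda\in(\lambda_0,1)$ and $K=2/\lambda$. For $t\ge1$ let $e^{L(t)}$ be
the larger of $2$ and
\[
\max_\ell\ \max\{|G_\ell(\xi)|:\ \xi\cdot\xi=1,\ |\xi\cdot v_\ell|\le t,\
|\xi|\le Kt\}.
\]
By Step 1, $L(t)=O(t^\gamma)$ for some $\gamma\ge1$. We show that $L(t)=O(t)$.
On the circle $|\zeta|=4t$ we have $|\kappa|\ge t$, so the maximum principle
gives
\begin{equation}\label{crude}
|c_h(\zeta)|\le Ct^{-j}e^{L(4t)},\qquad|\zeta|\le4t .
\end{equation}
Since $\sum_{\deg h=j}|h(\eta)|\le(C|\eta|)^j$ for $j\ge1$, and $t$ is
arbitrary, the series $\sum c_h(\zeta)h(\eta)$ converges on $\C^d$. It equals
$G_\ell$ at the points $(\zeta,\kappa\theta)$ with $\theta$ real. By analytic
continuation in $\theta$, it equals $G_\ell$ wherever $\xi\cdot\xi=1$.

We next improve~\eqref{crude} for large $j$. Let $g=t^je^{-L(4t)}c_h$ and
$X=e^{2\rho t}(\rho t)^j/j!$. If $j\ge\Lambda t$ with $\Lambda$ large, then
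$X\le(C/\Lambda)^j\le1$. By~\eqref{crude}, $g$ and $g'$ are bounded for
$|\zeta|\le3t$. So~\eqref{weak}, with $\delta=X^{1/3}$, gives $|g|\le CX^{1/3}$
on $[-2t,2t]$. The two constants theorem, applied in the two halves of the disk
$|\zeta|<2t$, gives $|g|\le CX^\omega$ for $|\zeta|\le t$, with an absolute
constant $\omega>0$. Given $\epsilon>0$, there is therefore a $C_\epsilon$ so
that
\[
\sum_{\deg h=j}|c_h(\zeta)h(\eta)|\le2^{-j}e^{L(4t)-j/\epsilon}\qquad
\text{if }j\ge C_\epsilon t,\ |\zeta|\le t,\ |\eta|\le Kt .
\]
Let $m=\lceil\epsilon L(4t)+C_\epsilon t\rceil$, and let $G_\ell^m$ be the part
of the series with $j\le m$. Then $|G_\ell-G_\ell^m|\le1$ on the set used to
define $L(t)$.

Take $|\zeta|=t\ge t_0$, with $t_0$ large, and choose the root
$\kappa=i\zeta+O(1/t)$. For $\theta\in\Theta_\ell$, the point
$\xi=\zeta v_\ell+\kappa\theta$ has $|\xi|\le2t=K\lambda t$, and
by~\eqref{caps} it has $|\xi\cdot v_{\ell'}|\le\lambda t$ for $\ell'\ne\ell$. As
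$\sum G_{\ell'}=0$, we get $|G^m_\ell(\xi)|\le Ce^{L(\lambda t)}$. Now
$G_\ell^m$ is a harmonic polynomial in $\eta$, so~\eqref{remez} gives
\[
|G_\ell^m(\zeta,\eta)|\le C^me^{L(\lambda t)}\qquad
\text{for }|\zeta|=t,\ |\eta|\le Kt .
\]
By the maximum principle this also holds for $|\zeta|\le t$. We have shown that
\begin{equation}\label{rec}
L(t)\le L(\lambda t)+C\epsilon L(4t)+C'_\epsilon t,\qquad t\ge t_0,
\end{equation}
with $C$ independent of $\epsilon$. Fix $\epsilon$ so that
$\lambda'=\lambda+C\epsilon4^\gamma<1$. For $b>0$ the number
$N_b=\sup_{t\ge1}L(t)/(t+bt^\gamma)$ is finite, and~\eqref{rec} gives
$N_b\le\max(L(t_0),\lambda'N_b+C'_\epsilon)$. So $N_b$ is bounded independently
of $b$. Letting $b\to0$, we conclude that $L(t)=O(t)$.

\smallskip\noindent\emph{Step 4: replacing the lines by compact sources.}
Expand each $c_h$ in its Taylor series. By~\eqref{crude} with $t=n$, the terms
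$\zeta^ih(\eta)$ of $G_\ell$ with $i+j\ge n$ have sum at most $(C/n)^n$ on $S$.
The other terms are orthogonal to the harmonics of degree $n$. Hence
$\|Y_{\ell,n}\|_{L^2(S)}\le(C/n)^n$ for large $n$.

Put $j_n(r)=r^{1-d/2}J_{n+d/2-1}(r)$. If $Y$ is a spherical harmonic of degree
$n$, the Fourier transform of $1_{\{r<\rho_1\}}j_n(r)Y(\hx)$ equals
$(2\pi)^{d/2}(-i)^nI_nY$ on $S$, where
\[
I_n=\int_0^{\rho_1}j_n(r)^2r^{d-1}dr\ge(\rho_1/n)^{2n}\qquad\text{for large }n .
\]
So, if $\rho_1>\rho$ is large enough, there is a $g_\ell\in L^2$, supported in
$\{r\le\rho_1\}$, with $\hat g_\ell=G_\ell$ on $S$. Identity~\eqref{ch} holds
for $g_\ell$ too, and therefore
\begin{equation}\label{orth}
\int(\tilde F_\ell-\tilde g_\ell)(\zeta,y)E_h(\zeta,y)\,dy=0\quad
\text{on }\R,\text{ for every }h .
\end{equation}

Let $\Gamma$ be the outgoing fundamental solution of $-(\Delta+1)$, and let
$x_0$ be at a distance greater than $2\rho_1$ from all the lines.
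By~\eqref{bdry}, $U(x_0)=\lim_R\sum\Gamma*(\chi_RF_\ell)(x_0)$. Moreover
$\Gamma*(\chi_RF_\ell-g_\ell)(x_0)$ tends to
\[
\frac1{2\pi}\int e^{is_0\zeta}\int\tilde\Gamma(\zeta,y_0-y)
(\tilde F_\ell-\tilde g_\ell)(\zeta,y)\,dy\,d\zeta .
\]
Indeed, $\tilde\Gamma$ is smooth and rapidly decreasing in $\zeta$, except for
at most logarithmic singularities at $\pm1$, where $\tilde F_\ell$ is smooth. By
Gegenbauer's addition theorem,
$\tilde\Gamma(\zeta,y_0-y)=\sum b_h(\zeta)E_h(\zeta,y)$ for $|y|\le\rho_1$. This
series converges uniformly in a complex neighborhood of each real
$\zeta\ne\pm1$. By~\eqref{orth} the limit is zero.

Thus $U=\Gamma*g$ far from the lines, where $g=\sum g_\ell$ has compact support.
Since $\hat g=0$ on $S$, the far field of $\Gamma*g$ vanishes. By Rellich's
lemma, $\Gamma*g$ is zero outside a ball.
\end{proof}

\subsection{The Scalar Equation in the Plane}
Now $p,\nabla p\in\Bo$, and $p$ solves~\eqref{scalar} for $r>r_0$. List the
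channel directions by increasing angles $\theta_j$, continued periodically. By
adding empty channels we may assume that the gaps are less than $\pi/2$. Let
$\beta$ be the smallest gap. Choose a closed sector $S_j$, with vertex $x_j$ and
directions $[\theta_j,\theta_{j+1}]$, that lies between the corresponding
channels at a distance at least $1$ from $\Omega$. It suffices to show that
$p=0$ in each $S_j$.

Put $e_\theta(x)=e^{-i(x_1\cos\theta+x_2\sin\theta)}$. Let $\gamma\subset S_j$
be the ray from $x_j$ with direction $\vartheta$, and let $\mathbf n$ be its
left normal. Let $p_0(t),p_1(t)$ be the values of $p$ and $\pa_{\mathbf n}p$
along $\gamma$. Interior estimates give $\int_0^R(|p_0|+|p_1|)\,dt=o(R)$. Hence
their transforms $\tilde p_0(\zeta),\tilde p_1(\zeta)$ are holomorphic for
$\Im\zeta<0$, bounded for $\Im\zeta\le-1$, and $o(|\Im\zeta|^{-1})$ near the
real axis. Define
$\Phi_\gamma(\theta)=\int_\gamma(p\,\pa_{\mathbf n}e_\theta-e_\theta\pa_{\mathbf n}p)$,
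so that
\begin{equation}\label{Phi}
\Phi_\gamma(\vartheta+\theta)=-e_{\vartheta+\theta}(x_j)
\left[i\sin\theta\,\tilde p_0(\cos\theta)+\tilde p_1(\cos\theta)\right],\qquad
\Im\cos\theta<0 .
\end{equation}
The boundary values of $\Phi_\gamma$ form a distribution on the real angles not
congruent to $\vartheta$ modulo $\pi$. This distribution is the limit of the
same integrals with $\chi_Rp$ in place of $p$. Green's formula and~\eqref{bdry}
show that two rays in $S_j$ give the same distribution where both are defined.
So the $\Phi_\gamma$ fit together to form a $2\pi$-periodic distribution
$\Phi_j$.

For an open interval $I$, we write $\Phi\in\cE^\pm(I)$ if $\Phi$ agrees, off a
discrete subset of $I$, with the boundary value of a function that is
holomorphic in $I\pm i(0,\infty)$ and is
$O(|\Im\theta|^{-N}\exp(Ce^{|\Im\theta|}))$ over each compact subinterval. This
property is local in $I$. By~\eqref{Phi}, the following holds with $b=0$:
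\begin{equation}\label{ind}
\Phi_j\in\cE^+(\theta_j-b,\ \theta_{j+1}+\pi+b)\cap
\cE^-(\theta_j-\pi-b,\ \theta_{j+1}+b)\quad\text{for all }j .
\end{equation}
We show that it then holds with $b'=\min(b+\beta,\pi/2)$ in place of $b$.

Rotate so that $\theta_j=0$, and put $\zeta=\cos\theta$. Let
$e^{-i\zeta s}\varphi(y)$ be the solution of the equation of the $j$th channel
that equals $e_\theta$ for $y<-\rho$. For $y>\rho$ it has the form
$\mathfrak a(\theta)e_\theta+\mathfrak b(\theta)e_{-\theta}$. For $\Im\zeta<0$,
apply Green's formula to this solution and to $p$, cut off to large $s$, between
the horizontal rays of $S_{j-1}$ and $S_j$. The result is
\begin{equation}\label{func}
\mathfrak a(\theta)\Phi_j(\theta)=\Phi_{j-1}(\theta)
-\mathfrak b(\theta)\Phi_j(-\theta)+\mathfrak c(\theta).
\end{equation}
By Gronwall's inequality, the products of $\mathfrak a,\mathfrak b,\mathfrak c$
with $\sin\theta$ are entire and $O(\exp(Ce^{|\Im\theta|}))$. On taking boundary
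values,~\eqref{func} holds for real $\theta\notin\pi\mathbb Z$.

We need a lower bound for $\mathfrak a$. Write $\varphi=e^{i\zeta g(y)}\phi$,
where $g(y)=\int_{-\rho}^ya_{12}/a_{22}$. The equation becomes
\[
\cL\phi=\zeta^2\phi,\qquad \cL=a_*^{-1}(\pa_ya_{22}\pa_y+n),
\]
and $\cL$ is self-adjoint and bounded above on $L^2(a_*dy)$. If
$\Im\sin\theta>0$, then $\phi$ decays at $-\infty$, and its growing part at
$+\infty$ is proportional to $\mathfrak a$. Cutting this part off, we obtain
$\phi_1\in L^2$ with $\|\phi_1\|\ge e^{-C\la\zeta\ra}$ and
$\|(\cL-\zeta^2)\phi_1\|\le|\mathfrak a|e^{C\la\zeta\ra}$. Hence
\begin{equation}\label{lower}
|\mathfrak a(\theta)|\ge e^{-2C\la\zeta\ra}
\dist(\zeta^2,\operatorname{spec}\cL).
\end{equation}

Consider the half-strips $(-b',b')+i(0,\infty)$ and
$(-\pi-b',-\pi+b')-i(0,\infty)$. In both of them $\Im\sin\theta>0$, and
by~\eqref{ind} the right side of~\eqref{func} extends holomorphically with the
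required growth. By~\eqref{lower}, $\mathfrak a$ has finitely many zeros there,
all on the center lines, and $1/\mathfrak a$ has the required growth as
$|\Im\theta|\to\infty$. It is also meromorphic across the real axis.
Dividing~\eqref{func} by $\mathfrak a$ therefore continues $\Phi_j$
meromorphically to the two half-strips. On one side of each center line the
continuation is given by~\eqref{Phi} with $\vartheta=0$, and so it is
$o(|\Im\zeta|^{-1})$. Thus there are no poles. This moves both left endpoints
in~\eqref{ind} out to $b'$. Reflecting the plane does the same for the right
endpoints.

After finitely many steps $b=\pi/2$, and both intervals in~\eqref{ind} are
longer than $2\pi$. The upper and lower extensions are then periodic, and they
match across the real axis except at finitely many points modulo $2\pi$. So
$\Phi_j$ is meromorphic in $\C$, has only real poles, and is
$O(\exp(Ce^{|\Im\theta|}))$ away from the real axis. Solving~\eqref{Phi} at
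$\pm\theta$ for $\tilde p_0$ shows that $\tilde p_0$ is meromorphic and of
exponential type, with poles only in $[-1,1]$. The bound $o(|\Im\zeta|^{-1})$
removes these poles. By the Paley--Wiener theorem $p_0$ has compact support, and
being analytic it is zero. As $\gamma$ was arbitrary, $p=0$ in $S_j$. This
completes the proof of Theorem~\ref{thmR}.\qed

\section{The Limiting Absorption Principle}\label{secLAP}
In this section $k$ is regular. We may assume that $0<\sigma<1/4$.

\subsection{Symbols Adapted to the Channels}
Let $S^l$ be the class of symbols with
$|\pa_x^I\pa_\xi^Jq|\le C_{IJ}\la x\ra^{l-|I|}$. We write $O_l$ for any operator
that is bounded from $L^2_{m+l}$ to $L^2_m$ for all $m$. The Fourier transform
turns $S^l$ into the standard symbol class, so the calculus
of~\cite[Ch.~18]{Ho} applies. The Weyl quantization $q^w$ is $O_l$, and
$q_1^wq_2^w-(q_1q_2)^w=O_{l_1+l_2-1}$. We specify symbols only for large $r$,
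since changes on a bounded set produce errors that are $O_l$ for every $l$.

Let $\Lambda$ exceed $k+1$ and all the $|\zeta|$ that carry modes. Let
$\vartheta$ be a smooth nondecreasing function, constant near $\pm\infty$, with
$\vartheta(t)=t$ for $|t|\le\Lambda$. An orthonormal basis $\{e_i\}$ defines a
symbol $\sum(\hx\cdot e_i)\vartheta(\xi\cdot e_i)$. We patch such symbols
together by a partition of unity in $\hx$, using near $v_\alpha$ a basis that
contains $v_\alpha$. The result is a real symbol $\tau\in S^0$, homogeneous of
degree zero in $x$, with
\[
\tau=\hx\cdot\xi\ \text{ if }|\xi|\le\Lambda,\qquad
\tau=\vartheta(\zeta)\ \text{ if }\hx=v_\alpha .
\]
We call a symbol \emph{adapted} if it has the form $q=r^lg(\hx,\tau)$, with $g$
smooth and real. We then put $q_\alpha=s^lg(v_\alpha,\vartheta(\zeta))$, cut off
to large positive $s$. The operator $q_\alpha^w$ acts only in $s$, so it
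commutes with $V_\alpha$.

\begin{lemma}\label{lemComm}
Let $q=r^lg(\hx,\tau)$ be adapted.

\textup{(a)} If $T$ is a half-cylinder about the ray through $v_\alpha$, then
$1_T(q^w-q_\alpha^w)=O_{l-1}$. Hence $[q^w,V]$ and $[q^w,P]$ are $O_{l-1}$.

\textup{(b)} Suppose that $g$ is independent of $\hx$ near each $v_\alpha$, and
that $\pa_\tau g=\sum m_i\beta_i^2$ with $m_i,\beta_i$ adapted of order zero.
Put $b_i=r^{(l-1)/2}\beta_i$. Then
\[
|\Im\la Vu,q^wu\ra|\le C\sum_i\|1_\Omega b_i^wu\|\,\|b_i^wu\|+C\|u\|^2_{l/2-1}.
\]
\end{lemma}
\begin{proof}
We use the identity $(y_ja)^w=y_ja^w-\frac i2(\pa_{\eta_j}a)^w$. A symbol
$a\in S^m$ that vanishes on the ray equals $\sum y_ja_j$ in a cone about it,
with $a_j\in S^{m-1}$. Hence $1_Ta^w=O_{m-1}$. This proves the first statement
of (a). The second follows from it and its adjoint.

For (b), Taylor's formula gives
$q-q_\alpha=\sum y_j\pa_{y_j}q+\sum y_iy_jq_{ij}$ in the cone, with
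$q_{ij}\in S^{l-2}$. On the ray $\pa_yr=0$ and $\pa_\eta\tau=0$, so there
\[
\pa_{y_j}q=r^l\,\pa_\tau g\,\pa_{y_j}\tau,\qquad
\pa_{\eta_j}\pa_{y_j}q=r^l\,\pa_\tau g\,\pa_{\eta_j}\pa_{y_j}\tau .
\]
Setting $y_0=1$, we therefore have
\[
1_T(q^w-q_\alpha^w)=1_T\sum_{j=0}^{d-1}y_j\,(r^{l-1}c_j\,\pa_\tau g)^w+O_{l-2},
\qquad c_j\in S^0 .
\]
The operator $V_\alpha q_\alpha^w$ is symmetric, and so contributes nothing to
the imaginary part. In the other terms we write
$(b_i^2m_ic_j)^w=b_i^w(m_ic_j)^wb_i^w+O_{l-2}$, and use (a) to commute the first
factor past $y_jV_\alpha1_T$.
\end{proof}

\subsection{A G\aa rding Inequality}
Let $W_\alpha$ be bounded self-adjoint operators on $L^2(v_\alpha^\perp)$ such
that $\|W_\alpha1_{\{|y|>L\}}\|\to0$ as $L\to\infty$. Put
$\cW(w)=\sum_\alpha\int_0^\infty\la W_\alpha w(s,\cdot),w(s,\cdot)\ra\,ds$.

\begin{lemma}\label{lemG}
Let $c\in S^0$ be a Hermitian matrix symbol, homogeneous of degree zero in $x$,
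and let $\gamma(\hx,\tau)$ be adapted. Assume that
\begin{itemize}
\item[\textup{(i)}] $\la c(\omega,\xi)e,e\ra>0$ whenever $\omega\in S^{d-1}$,
$A(\xi)e=ke\ne0$ and $\gamma(\omega,\omega\cdot\xi)=0$;
\item[\textup{(ii)}]
$\la(c(v_\alpha,\zeta v_\alpha+D_y)+W_\alpha)\phi,\phi\ra>0$ whenever
$0\ne\phi\in\cM_\alpha(\zeta)$ and $\gamma(v_\alpha,\zeta)=0$.
\end{itemize}
Then there are $c_0,C>0$ so that, for all $w\in L^2$ with $Pw\in L^2$,
\[
c_0\|w\|^2\le\la c^ww,w\ra+\cW(w)
+C\left(\|Pw\|^2+\|\gamma^ww\|^2+\|w\|_{-1/2}^2\right).
\]
\end{lemma}
\begin{proof}
We first freeze the direction $\omega$. The matrix $A(\xi)-k$ has a uniformly
bounded inverse away from $|\xi|=k$. By (i) and compactness, for all $\xi$ and
$e$,
\begin{equation}\label{frozen0}
c_\omega|e|^2\le\la c(\omega,\xi)e,e\ra
+C_\omega\left(|(A(\xi)-k)e|^2+\gamma(\omega,\tau)^2|e|^2\right).
\end{equation}
For $\omega=v_\alpha$ write $c_\zeta=c(v_\alpha,\zeta v_\alpha+D_y)$ and
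$\gamma_\zeta=\gamma(v_\alpha,\vartheta(\zeta))$. We claim that, uniformly in
$\zeta\in\R$,
\begin{equation}\label{frozen1}
c_\alpha\|w\|^2\le\la(c_\zeta+W_\alpha)w,w\ra
+C_\alpha\left(\|P_\alpha(\zeta)w\|^2+\gamma_\zeta^2\|w\|^2\right).
\end{equation}
If not, there are $\zeta_j$ and unit vectors $w_j$ with
$P_\alpha(\zeta_j)w_j\to0$, $\gamma_{\zeta_j}\to0$ and
$\limsup\la(c_{\zeta_j}+W_\alpha)w_j,w_j\ra\le0$. By Lemma~\ref{lemBasic}(b) we
may assume that $\zeta_j\to\zeta$ and that $w_j$ converges weakly to some
$\phi\in\cM_\alpha(\zeta)$. By Lemma~\ref{lemBasic}(a), $w_j'=w_j-\phi$ tends to
zero locally. Hence $W_\alpha w_j'\to0$ and
$(A(\zeta v_\alpha+D_y)-k)w_j'\to0$. The cross terms between $\phi$ and $w_j'$
vanish in the limit, so~\eqref{frozen0} gives
\[
\liminf\la(c_{\zeta_j}+W_\alpha)w_j,w_j\ra\ge
\la(c_\zeta+W_\alpha)\phi,\phi\ra+c_\omega(1-\|\phi\|^2).
\]
The right side is positive by (ii), a contradiction.

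By Plancherel's theorem,~\eqref{frozen0} and~\eqref{frozen1} give estimates on
$\R^d$ for the frozen operators. If a symbol $a\in S^0$ has norm at most
$\delta$ in a cone, then $\|a^ww\|\le2\delta\|w\|+C\|w\|_{-1/2}$ for $w$
supported in a smaller cone. So the estimate of the lemma holds, with the term
$W_\alpha$ only when $\omega=v_\alpha$, for $w$ supported far out in a narrow
cone about any $\omega$. We take the closed cones about the other directions to
miss the $v_\alpha$, choose a finite subcover, and apply a conic partition
$\sum\psi_i^2=1$. The localization errors are $O(\|w\|^2_{-1/2})$, except for
that in $\cW$. This one is at most
$\delta\|w\|^2+C_\delta\|w\|^2_{-1/2}$ for every $\delta>0$.
\end{proof}

We shall check (i) by means of the following identity, obtained by
differentiating the eigenvalue $|\xi|$:
\begin{equation}\label{group}
\la A(v)e,e\ra=k^{-1}(v\cdot\xi)|e|^2\qquad\text{if }A(\xi)e=ke .
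\end{equation}

\subsection{The A Priori Estimate}
Define two closed subsets of $S^{d-1}\times\R$ by
\begin{align*}
\Sigma&=(S^{d-1}\times[-k,k])\cup\{(v_\alpha,\zeta):\cM_\alpha(\zeta)\ne0\},\\
\Sigma_+&=(S^{d-1}\times\{k\})\cup
\{(v_\alpha,\zeta):\flux(\phi)>0\text{ for some }\phi\in\cM_\alpha(\zeta)\}.
\end{align*}

\begin{proposition}\label{propAP}
If $\gamma(\hx,\tau)$ vanishes near $\Sigma_+$, then, uniformly for
$0<\epsilon\le1$,
\[
\|u_\epsilon\|_*+\|\gamma^wu_\epsilon\|_{\sigma-1/2}\le
C\left(\|f\|_{1/2+\sigma}+\|u_\epsilon\|_{\sigma-1}\right).
\]
\end{proposition}
\begin{proof}
Write $u=u_\epsilon$, so that $Pu-i\epsilon Mu=f$. Conjugation by
$(N+r^2)^{l/2}$ changes $P$ by an operator of small norm when $N$ is large.
Hence $u$ and $Pu$ belong to $L^2_{1/2+\sigma}$, which justifies the
computations below. Put
\[
\cR=\|f\|^2_{1/2+\sigma}+\|f\|_{1/2+\sigma}\|u\|_{-1/2-\sigma}+\|u\|^2_{\sigma-1}.
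\]
From $\epsilon\la Mu,u\ra=-\Im\la f,u\ra$ we get $\epsilon\|u\|^2\le C\cR$ and
$\|Pu\|\le C\|f\|$.

For $\beta(\hx,\tau)$ adapted, let $u_\beta=(r^{\sigma-1/2}\beta)^wu$. By
Lemma~\ref{lemComm}(a), $\|Pu_\beta\|^2\le C\cR$. We may apply Lemma~\ref{lemG}
to $u_\beta$, with a $\gamma$ whose zero set is $\supp\beta$. Thus, if (i) and
(ii) hold on $\supp\beta$, then
\begin{equation}\label{G2}
c_0\|u_\beta\|^2\le\la c^wu_\beta,u_\beta\ra+\cW(u_\beta)+C\cR .
\end{equation}
Call a point of $S^{d-1}\times\R$ \emph{controlled} if $\|u_\beta\|^2\le C\cR$
for some $\beta$ that is nonzero there. Suppose that $(\hx,\tau)$ lies in a
compact set of controlled points on the support of a symbol
$a\in S^{2\sigma-1}$. Dividing by a finite sum $\sum\beta_i^2$ shows that
$|\la a^wu,u\ra|\le C\cR$, and we say that $a$ is controlled. We prove that
every point outside $\Sigma_+$ is controlled. For points outside $\Sigma$ this
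follows from~\eqref{G2} with $c=0$ and $\cW=0$.

For any real scalar symbol $q$ we have $[P_0,q^w]=-iA(\nabla_xq)^w$, and hence
\begin{equation}\label{ident}
-\la A(\nabla_xq)^wu,u\ra=-2\Im\la f+Vu,q^wu\ra-2\epsilon\Re\la Mu,q^wu\ra .
\end{equation}
Let $q=r^{2\sigma}\beta^2$. Lemma~\ref{lemComm}(a) and the positivity of $M$
give $\Re\la Mu,q^wu\ra\ge-C\|u\|^2$. Also
$\|q^wu\|_{-1/2-\sigma}\le C(\|u_\beta\|+\|u\|_{\sigma-1})$. So, for every
$\delta>0$,
\begin{equation}\label{comm}
-\la A(\nabla_xq)^wu,u\ra\le2|\Im\la Vu,q^wu\ra|+\delta\|u_\beta\|^2+C_\delta\cR .
\end{equation}

\smallskip\noindent\emph{Incoming modes.}
Suppose that $|\zeta|>k$ and that the flux is negative on $\cM_\alpha(\zeta)$.
The point $(v_\alpha,\zeta)$ is isolated in $\Sigma$. Let $\beta$ be a product
of cut-offs in $\hx$ and $\tau$, equal to $1$ near this point and supported
close to it. Then $-A(\nabla_xq)$ differs from
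$-2\sigma r^{2\sigma-1}\beta^2A(\hx)$ by a controlled symbol. As
$\pa_\tau\beta$ is supported off $\Sigma$, Lemma~\ref{lemComm}(b) bounds the
term containing $V$ by $C\cR$. Now~\eqref{comm} and~\eqref{G2}, with
$c=-A(\hx)$, show that the point is controlled.

\smallskip\noindent\emph{The range $-k\le\tau<k$.}
Fix $t_1\in(0,k)$. Choose $\delta_0<k/2$ so that there are no modes with
$-k-2\delta_0\le\zeta<-k$, and put $t_2=-k+\delta_0$. Take $h$ on
$(-\infty,t_1)$ with $\sqrt{h'}$ smooth, $h=0$ up to $t_2$, $h'>0$ beyond $t_2$,
and $h(t)=1/(t_1-t)$ near $t_1$. For a large constant $N$ let
\[
\beta=\chi_1(\tau)e^{-Nh(\tau)/2},\qquad\beta_1=(Nh')^{1/2}\beta,\qquad
\beta_0=\chi_0(\tau)\beta,
\]
all extended by zero for $\tau\ge t_1$. Here $\chi_1$ rises from $0$ to $1$ on
$[-k-2\delta_0,-k-\delta_0]$, and $\chi_0$ falls from $1$ to $0$ on
$[-k/2,-k/4]$. Then
\[
\beta^2=\beta_0^2+m\beta_1^2,\qquad m=\frac{1-\chi_0^2}{Nh'}=O(1/N),
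\]
and $(\beta^2)'+\beta_1^2$ is supported off $\Sigma$. Up to a controlled symbol,
\[
-A(\nabla_xq)=r^{2\sigma-1}\left(-2\sigma\beta_0^2A(\hx)+\beta_1^2c_1\right),
\qquad c_1=A(r\nabla_x\tau)-2\sigma mA(\hx).
\]

On $\supp\beta_0$, the symbol $-A(\hx)$ satisfies (i) by~\eqref{group}. It
satisfies (ii) because modes with $\zeta=-k$ have negative flux. On
$\supp\beta_1=\{t_2\le\tau\le t_1\}$ there are no modes, and for unit vectors
$e$ as in (i),
\[
\la c_1e,e\ra=k^{-1}(k^2-\tau^2-2\sigma m\tau)>0
\]
once $N$ is large. By~\eqref{G2}, the left side of~\eqref{comm} is therefore at
least $c_0(\|u_{\beta_0}\|^2+\|u_{\beta_1}\|^2)-C\cR$.

On the right side,
$\|u_\beta\|^2\le C(\|u_{\beta_0}\|^2+\|u_{\beta_1}\|^2+\cR)$, and
Lemma~\ref{lemComm}(b) bounds the term containing $V$ by
$C\|1_\Omega u_{\beta_1}\|\|u_{\beta_1}\|+C\cR$. Since there are no modes on
$\supp\beta_1$, we can also use~\eqref{G2} with $c=\delta$ and $W_\alpha=-1_B$.
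This gives
\[
\|1_\Omega u_{\beta_1}\|^2\le\delta\|u_{\beta_1}\|^2+C_\delta\cR
\]
for every $\delta>0$. Absorbing these terms, we get $\|u_\beta\|^2\le C\cR$. As
$t_1<k$ was arbitrary, all points outside $\Sigma_+$ are now controlled. In
particular $\|\gamma^wu\|^2_{\sigma-1/2}\le C\cR$ whenever $\gamma$ vanishes
near $\Sigma_+$.

\smallskip\noindent\emph{The outgoing part.}
Let $\theta\in C_c^\infty(1/2,4)$ be real and equal to $1$ on $[1,2]$, and put
$w=R^{-1/2}\theta(r/R)u$. The function $q=\int_{r/R}^\infty\theta^2$ commutes
with $V$, so~\eqref{ident} gives $\la A(\hx)w,w\ra\le C\cR$. Choose a $\gamma$
whose zero set is a small neighborhood of $\Sigma_+$. Then $c=A(\hx)$ satisfies
(i) and (ii), and Lemma~\ref{lemG} gives $\|w\|^2\le C\cR$, uniformly in
$R\ge1$. Thus $\|u\|_*^2\le C\cR$. Since $\|u\|_{-1/2-\sigma}\le C\|u\|_*$, the
proposition follows.
\end{proof}

\subsection{Passing to the Limit}
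\begin{lemma}\label{lemOut}
Let $u\in\Bs$ and $Pu=f\in L^2_{1/2+\sigma}$. If $\gamma^wu\in\Bo$ for every
$\gamma(\hx,\tau)$ that vanishes near $\Sigma_+$, then $u$ is outgoing.
\end{lemma}
\begin{proof}
For $(v_\alpha,\zeta)\in\Sigma_+$ and $\phi\in\cM_\alpha(\zeta)$, define the
amplitude
\[
a_\phi(u;s)=e^{-i\zeta s}\la A(v_\alpha)\psi_\alpha u(s,\cdot),\phi\ra .
\]
Since $P_\alpha=A(v_\alpha)(D_s-\zeta)+P_\alpha(\zeta)$, we have
\[
D_sa_\phi=e^{-i\zeta s}\la\psi_\alpha f+A(D\psi_\alpha)u,\phi\ra .
\]
The first term is integrable in $s$. By Lemma~\ref{lemBasic}(c), the integral of
the modulus of the second over $[R,2R]$ is $O(R^{-1/2})$. So $a_\phi$ has a
limit as $s\to\infty$. The flux is definite on $\cM_\alpha(\zeta)$, so there is
a mode $\phi_{\alpha,\zeta}$ for which this limit equals
$\la A(v_\alpha)\phi_{\alpha,\zeta},\phi\ra$ for every $\phi$. Put
\[
u'=u-\sum\psi_\alpha e^{i\zeta s}\phi_{\alpha,\zeta}.
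\]
Replacing $\psi_\alpha$ by $1_{\{s>0\}}$ changes $u'$ by an element of $\Bo$, so
it suffices to prove~\eqref{SM} for $u'$.

By self-adjointness, modes of one channel with different $\zeta$ are orthogonal
for $A(v_\alpha)$. Hence all the amplitudes of $u'$ tend to zero. We also have
$u'\in\Bs$ and $Pu'\in\Bo$. Moreover $\gamma^wu'\in\Bo$ for the same $\gamma$ as
before. To see this, approximate each mode by a compactly supported function of
$y$ and use the adjoint of Lemma~\ref{lemComm}(a).

Given $\delta,L>0$, apply Lemma~\ref{lemG} to $w_R=R^{-1/2}\theta(r/R)u'$, with
\[
c=\delta-(A(\hx)-1)^2,\qquad
W_\alpha=-1_{\{|y|<L\}}+K\sum_i\la\,\cdot\,,A(v_\alpha)\phi_i\ra A(v_\alpha)\phi_i .
\]
Here the $\phi_i$ run through bases of the outgoing mode spaces of the channel.
If $A(\xi)e=ke$, then $|(A(\omega)-1)e|\le|\omega-\xi/k||e|$. So (i) holds when
the zero set of $\gamma$ is a small enough neighborhood of $\Sigma_+$, and (ii)
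holds when $K$ is large. The error terms in the lemma tend to zero as
$R\to\infty$. So do the terms containing $K$, because
$w_R-R^{-1/2}\theta(s/R)\psi_\alpha u'$ is bounded in $L^2$ and tends to zero on
every half-cylinder about the ray. We obtain
\[
\|(A(\hx)-1)w_R\|^2+\sum_\alpha\|1_{\{s>0,\,|y|<L\}}w_R\|^2\le
C\delta\|u'\|_*^2+o(1).
\]
As $\delta$ and $L$ are arbitrary and $u'\in\Bs$, this proves~\eqref{SM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmL}]
Suppose that $\epsilon_j\to0$, that $f_j\to f$ in $L^2_{1/2+\sigma}$, and that
the corresponding solutions $u_j$ are bounded in $L^2_{\sigma-1}$. By
Proposition~\ref{propAP} they are bounded in $\Bs$. By Lemma~\ref{lemBasic}(a),
a subsequence converges in $L^2_\loc$, and hence in $L^2_{-l}$ for every
$l>1/2$. The limit $u$ solves $Pu=f$. If $\gamma$ vanishes near $\Sigma_+$, then
$\gamma^wu\in L^2_{\sigma-1/2}\subset\Bo$. By Lemma~\ref{lemOut}, $u$ is
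outgoing.

If the bound in the theorem failed, Proposition~\ref{propAP} would give such a
sequence with $f=0$ and $\|u_j\|_{\sigma-1}=1$. Its limit would be a nonzero
outgoing solution of $Pu=0$, contrary to Theorem~\ref{thmU}. So the bound holds.
The difference of two outgoing functions is outgoing at a regular frequency, so
Theorem~\ref{thmU} also shows that $Pu=f$ has at most one outgoing solution. For
fixed $f$, every sequence $\epsilon_j\to0$ has a subsequence along which
$u_\epsilon$ converges to it.
\end{proof}

\section{Conclusion}
For Maxwell's equations with piecewise Lipschitz coefficients, an open
wave-guide network has no trapped modes, and the scattering problem is well
posed at all but countably many frequencies. For the isotropic scalar equation
with unique continuation it is well posed at every frequency. The radiation
condition involves only the modes and the classical Silver--M\"uller or
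Sommerfeld condition.

We have not shown that the exceptional frequencies are discrete, and our
definition excludes crossings of a forward and a backward dispersion curve,
where the limit may well exist. We have not studied the far field near the
channel ends, or the full scattering operator. It would also be useful to allow
a layered background, such as the substrate of a photonic chip.

\appendix
\section{Appendix: Backward Modes in a Step-Index Fiber}
We show that Theorem~\ref{thmL} can fail for Maxwell's equations at a frequency
that is not regular. That stationary points of the dispersion curves act as
thresholds is familiar, see~\cite{So}. The point is to exhibit one in an open
isotropic fiber.

Let $\varepsilon=\mu=N$ for $|y|<1$, and $\varepsilon=\mu=1$ outside. With
$H=-iE$, equations~\eqref{maxwell} reduce to $\curl E=k\varepsilon E$. Let
$(\varrho,\theta)$ be polar coordinates in $y$, and look for $E$ proportional to
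$e^{i\zeta s+i\theta}$. In each region $E_s$ solves Bessel's equation, and
\[
(k^2\varepsilon^2-\zeta^2)E_\theta=-\zeta E_s/\varrho-k\varepsilon\,\pa_\varrho E_s .
\]
Put $\kappa=kN$, $\gamma^2=\kappa^2-\zeta^2$ and $\nu^2=\zeta^2-k^2$. Take
$E_s=J_1(\gamma\varrho)$ inside and
$E_s=J_1(\gamma)K_1(\nu\varrho)/K_1(\nu)$ outside. We have a mode exactly when
$E_\theta$ is continuous, that is, when
\begin{equation}\label{disp}
\zeta J_1(\gamma)+\kappa\gamma J_1'(\gamma)+\frac{\gamma^2J_1(\gamma)}{\nu^2}
\left(\zeta+\frac{k\nu K_1'(\nu)}{K_1(\nu)}\right)=0 .
\end{equation}
For $0<\zeta<\kappa$ the left side is analytic in $(\zeta,\kappa,1/N)$ at
$1/N=0$. There it equals $\kappa/\zeta$ times
\[
\kappa J_1(\gamma)+\zeta\gamma J_1'(\gamma).
\]
The vanishing of this expression is the relation for force-free fields in a
cylinder that appears in Taylor's work on plasmas~\cite{Ta}. If $j$ is the first
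positive zero of $J_1$, there is a branch of simple roots
$\kappa=j-\zeta+O(\zeta^2)$. Fix a small $\zeta_0>0$. For large $N$, the
implicit function theorem gives a branch $k=\lambda(\zeta)$ of solutions
of~\eqref{disp} near $\zeta_0$, with $0<\lambda<\zeta$ and $\lambda'<0$.
By~\eqref{FH} these modes have positive phase velocity and negative flux.

Follow this branch as $\zeta$ increases. While it decreases it stays in the
region of discrete spectrum, so it continues analytically. By
Lemma~\ref{lemBasic}(b), $\lambda(\zeta)\ge\zeta/C$. Hence
$\lambda'(\zeta_*)=0$ at some $\zeta_*>\zeta_0$. Let $\phi$ be the corresponding
mode, let $k=\lambda(\zeta_*)$, and take $f=\chi(s)e^{i\zeta_*s}M\phi$ with
$\chi\in C_c^\infty$ and $\int\chi=1$. For the straight fiber the spectral
theorem gives
\[
\Im\la u_\epsilon,f\ra\ge c\int_{|\zeta-\zeta_*|<c}
\frac{\epsilon\,d\zeta}{(\lambda(\zeta)-k)^2+\epsilon^2}\ge c'\epsilon^{-1/2}.
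\]
Since $f$ decays exponentially, $u_\epsilon$ is unbounded in every $L^2_{-l}$.

\section{Appendix: A Trapped Mode in the Plane}
We show that Theorems~\ref{thmR} and~\ref{thmU} fail for $d=2$ if $M$ is an
arbitrary Hermitian matrix. Take $k=1$, the symbol $A$ of Example~\ref{exS}, and
four channels along the coordinate axes. Suppose that $u$ is nowhere zero, and
that $F=A(D)u$ satisfies $\la F(x),u(x)\ra>0$ at every point. Then
\begin{equation}\label{defM}
M=\frac{FF^*}{\la F,u\ra}+I-\frac{uu^*}{|u|^2}
\end{equation}
is positive definite and $Pu=0$. We construct such a $u$ with exponential decay.

Choose $a,b>0$ with $a^2-b^2=1/2$. Put $\zeta_1=a+ib$ and $\zeta_2=-a+ib$, so
that $\zeta_1^2+\zeta_2^2=1$. Let $\mathsf X$ be the $2\times2$ matrix that
exchanges the two components, and let $m\in2\pi\mathbb N$ be large. For $j=1,2$
define continuous functions by
\[
(p_j,q_j)(t)=
\begin{cases}
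e^{i\zeta_j(|t|-1)}(1,\ \zeta_j\sgn t),&|t|\ge1,\\
e^{imt\mathsf X}(1,\ \zeta_jt),&|t|\le1 .
\end{cases}
\]
On $[-1,1]$ we have $p_j=\cos mt+i\zeta_jt\sin mt$, which never vanishes.
Outside the square $[-1,1]^2$ put $p=p_1(x_1)p_2(x_2)$.

Where $|x_1|,|x_2|>1$, let $\bv=(q_1p_2,\,p_1q_2)$. Then $F=u$, and so $M=I$.
Put $c_1=-a/(2b)$ and $c_2=a/(2b)$. Where $|x_1|>1>|x_2|$, let
$\bv=p_1(c_1\sgn x_1/\bar p_2,\ q_2)$. A computation gives
\[
|p_1|^{-2}\la F,u\ra=2c_1\zeta_1-i\zeta_2+m(1+|\zeta_2|^2x_2^2).
\]
This is real by the choice of $c_1$, and positive for large $m$. The matrix $M$
depends only on $x_2$ in each of these two half-strips. The vertical half-strips
are treated in the same way, with the indices exchanged.

In the square, let $p$ be smooth, nowhere zero, and equal to $p_1p_2$ near the
boundary. Put
\[
\bv=(\mathbf j+i|p|^2\mathbf z)/\bar p,\qquad\mathbf j=(c_1x_1,c_2x_2),
\]
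where $\mathbf z$ is a real vector field tangent to the boundary. Then $p$ and
the normal component of $\bv$ are continuous across every interface. Since
$\nabla\cdot\mathbf j=0$,
\[
|p|^{-2}\la F,u\ra=g+\nabla\cdot\mathbf z,\qquad
g=2|p|^{-2}\,\mathbf j\cdot\nabla\arg p .
\]
Change $\arg p$ near an interior point where $\mathbf j\ne0$ so that $g>0$
there. Then decrease $|p|$ near that point until the mean $g_0$ of $g$ over the
square is positive. Integrating in one variable at a time, we find a smooth
$\mathbf z$, tangent to the boundary, with $\nabla\cdot\mathbf z=g_0-g$. Now
$\la F,u\ra>0$ everywhere. Thus~\eqref{defM} defines a piecewise smooth network
for which $u$ is an exponentially decaying solution that vanishes nowhere.

\end{document}
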